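\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{note}{Note}
\numberwithin{equation}{section}

\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\tl}{\tilde\lambda}

\begin{document}

\title[Bernstein-Szeg\H{o} Polynomials at Arbitrary Weights]
{Bernstein-Szeg\H{o} Polynomials for Root Systems at Arbitrary Dominant Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Bernstein-Szeg\H{o} polynomials of a reduced root system, and their norms, for all dominant weights. This removes the depth hypothesis from the formulas of van Diejen, de la Maza and Ryom-Hansen. The answer is a quotient of determinants of bounded size, whose entries come from a Christoffel-Darboux formula. We also determine, for every irreducible reduced root system, the degrees of the weight function for which the polynomials always form an orthogonal basis.
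\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
Building on work of Ruijsenaars and van Diejen \cite{rui,die}, van Diejen, de la Maza and Ryom-Hansen \cite{dmr} attached a family of Bernstein-Szeg\H{o} polynomials to each reduced root system. They obtained an explicit formula, orthogonality relations and norms for dominant weights that lie far enough from the walls of the Weyl chamber. Here we treat all dominant weights.

In one variable the weight function is $|e^{ix}-e^{-ix}|^2/|c(e^{-2ix})|^2$, where $c$ is a real polynomial of degree $M$ without zeros in the closed unit disc. The orthogonal polynomial of degree $\ell\geq M-1$ is proportional to
\begin{equation}\label{classical}
\frac{c(e^{-2ix})e^{i(\ell+1)x}-c(e^{2ix})e^{-i(\ell+1)x}}{e^{ix}-e^{-ix}}
\end{equation}
(see \cite{sze}), so only finitely many degrees are missed. In higher rank the analogous condition excludes infinitely many weights once $M\geq2$. For these weights even orthogonality is in doubt, since the polynomials are defined by means of a partial order. Computer evidence that it can fail is reported in \cite[Remark ii]{dmr}.

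We prove two main results. The first is a formula for every polynomial of the family and for its norm (Theorems \ref{red:thm}--\ref{form:thm}). The second is the complete list of root systems and degrees for which the whole family is always orthogonal (Theorem \ref{class:thm}).

Some families were already known at all weights: the Weyl characters, Macdonald's Hall-Littlewood polynomials \cite{mac}, determinants of one-variable polynomials (see e.g. \cite{de}), and the Koornwinder polynomials at $q=0$, computed by Venkateswaran \cite{ven}. Her formula treats the zero parts of a partition separately, and is in this respect a forerunner of Theorem \ref{red:thm}. Our induction map is the character version of the parabolic induction in the semiorthogonal decompositions of \v{S}penko and Van den Bergh \cite{sv} and of Bu, P\u{a}durariu and Toda \cite{bpt}, which also reduce to bounded sets of weights for Levi subgroups. Our kernel formula is modelled on Brion's formula for polytopes \cite{bri} and on Langlands' inner product formula for truncated Eisenstein series \cite{art}. For other Bernstein-Szeg\H{o} measures, in two variables, kernels and bases were studied in \cite{gik,gi}. The proofs below do not depend on these works.

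Section \ref{sec2} contains the statements. The formulas are proved in Sections \ref{sec3} and \ref{sec4}, and the classification in Sections \ref{sec5} and \ref{sec6}. Three lemmas on Weyl orbits are deferred to Section \ref{sec7}.

\begin{note}
Standard facts on root systems are used freely. The numbering of simple roots and, except for $G_2$, the coordinates are those of \cite{bou}.
\end{note}

\section{Formulas for all dominant weights}\label{sec2}
Let $R$ be an irreducible reduced root system spanning a Euclidean space $E$, with positive roots $R_+$, simple roots $\al_j$ and fundamental weights $\omega_j$ ($j\in I$), and Weyl group $W$. Let $P$ and $Q$ be the weight and root lattices, $P_+$ the dominant weights, and $Q^+$ the $\mathbb N$-span of $R_+$. We write $\mu\preceq\la$ if $\la-\mu\in Q^+$, and $d_j(\nu)$ for the coefficient of $\al_j$ in $\nu$. Polynomials are linear combinations of the functions $e^\nu(x)=e^{i\langle\nu,x\rangle}$, $\nu\in P$, on the torus $E/2\pi Q^\vee$. Integrals are taken over this torus, with total mass one.

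Fix real polynomials $c_s,c_l$ with constant term $1$ and no zeros in the closed unit disc, and let $M_s,M_l$ be their degrees. (In \cite{dmr} the zeros are taken to be real.) Put $c_\al=c_s$ for short roots and $c_\al=c_l$ for long roots; if $R$ is simply laced there is only one polynomial. Let $-t_\al u^{M_\al}$ be the leading term of $c_\al(u)$, and set
\[
\gamma_\al(u)=\frac{c_\al(u)}{1-u},\qquad
t_w=\prod_{\al>0,\ w\al<0}t_\al,\qquad
\rho_M=\frac12\sum_{\al>0}M_\al\al,\qquad \tl=\la+\rho-\rho_M,
\]
where $\rho=\frac12\sum_{\al>0}\al$. The word \emph{bounded} will mean bounded in terms of $R,M_s,M_l$ only.

For $J\subset I$ let $R_J,W_J,Q_J,Q_J^+$ refer to the subsystem generated by the $\al_j$, $j\in J$. Let $\chi^J_\la$ ($\la\in P$) be its characters, given by Weyl's formula, and put $W^J=\{w\in W\mid w\al_j>0\ \forall j\in J\}$. For $W_J$-invariant $f,g$ we define
\begin{gather*}
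\Gamma_J=\prod_{\al\in R_+\setminus R_J}\gamma_\al(e^{-\al}),\qquad \Gamma=\Gamma_\emptyset,\\
(f,g)_J=\frac1{|W_J|}\int f\bar g\,\Bigl|\frac{\Gamma_J}{\Gamma}\Bigr|^2,\qquad
\Ind_Jf=\sum_{w\in W^J}w(f\Gamma_J).
\end{gather*}

\begin{definition}
For $J$-dominant $\la\in P$, let $p^J_\la$ be $\chi^J_\la$ minus its orthogonal projection, with respect to $(\cdot,\cdot)_J$, onto the span of the $\chi_\mu^J$ with $\mu$ $J$-dominant and $0\neq\la-\mu\in Q_J^+$. We drop the index $J$ when $J=I$. The $p_\la$, $\la\in P_+$, are the monic \emph{Bernstein-Szeg\H{o} polynomials} of \cite{dmr}.
\end{definition}

Up to a $W_J$-invariant exponential, $p_\la^J$ is a product of Bernstein-Szeg\H{o} polynomials of the components of $R_J$. This product depends only on the numbers $\langle\la,\al_j^\vee\rangle$, $j\in J$.

\begin{definition}
A set $J$ is \emph{admissible} for $\la\in P_+$ if $w\tl\preceq\tl$ for all $w\in W^J$. We denote by $J(\la)\subset I$ the union of the supports of the positive roots $\al$ with $\langle\tl,\al^\vee\rangle<0$.
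\end{definition}

The weights called \emph{sufficiently deep} in \cite{dmr} are those with $\tl$ dominant, that is, with $J(\la)=\emptyset$.

\begin{theorem}[Reduction]\label{red:thm}
If $J$ is admissible for $\la\in P_+$, then
\[
p_\la=N^{-1}\Ind_Jp^J_\la,\quad (p_\la,p_\la)=N^{-1}(p_\la^J,p_\la^J)_J,\quad\text{where}\quad N=\sum_{w\in W^J,\ w\tl=\tl}t_w>0 .
\]
The set $J(\la)$ is always admissible, and the numbers $\langle\la,\al_j^\vee\rangle$, $j\in J(\la)$, are bounded.
\end{theorem}

Thus finitely many polynomials determine the whole family. The next theorem allows us to compute them.

\begin{theorem}[Christoffel-Darboux Formula]\label{cd:thm}
Let $\Lambda\in P$ with $\tilde\Lambda$ dominant. The reproducing kernel of $V_\Lambda=\operatorname{Span}\{\chi_\mu\mid\mu\in P_+,\ \mu\preceq\Lambda\}$ with respect to $(\cdot,\cdot)$ is
\begin{equation}\label{cd}
K(x,y)=\sum_{w,w'\in W}\frac{\Gamma(wx)\,\Gamma(-w'y)\,e^{i\langle\Lambda,wx-w'y\rangle}}{\prod_{j\in I}\bigl(1-e^{-i\langle\al_j,wx-w'y\rangle}\bigr)} .
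\end{equation}
\end{theorem}

Given $\la\in P_+$, define $\la^+\in P$ by requiring that $\la^++\rho-\rho_M$ be the dominant element of $W\tl$. Expand \eqref{cd}, for $\Lambda=\la^+$, as
\[
K(x,y)=\sum_{\mu\in P_+}K_\mu(x)\overline{\chi_\mu(y)},\qquad K_\mu=\sum_{\kappa\in P_+}k_{\kappa\mu}\chi_\kappa .
\]
The $k_{\kappa\mu}$ are polynomials in the coefficients of $c_s$ and $c_l$. Put
\[
S=\{\mu\in P_+\mid \la^+-\mu\in Q^+_{J(\la)},\ \mu\not\prec\la\},\qquad S'=S\setminus\{\la\},
\]
and list $\la$ first in $S$.

\begin{theorem}[Explicit Formula and Norm]\label{form:thm}
For every $\la\in P_+$,
\[
p_\la=\frac{\det\begin{bmatrix}(K_\mu)_{\mu\in S}\\ (k_{\kappa\mu})_{\kappa\in S',\,\mu\in S}\end{bmatrix}}{\det(k_{\kappa\mu})_{\kappa,\mu\in S}},\qquad
(p_\la,p_\la)=\frac{\det(k_{\kappa\mu})_{\kappa,\mu\in S'}}{\det(k_{\kappa\mu})_{\kappa,\mu\in S}} .
\]
The denominator is positive, and the size of $S$ is bounded.
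\end{theorem}

\begin{theorem}[Partial Orthogonality]\label{orth:thm}
If $\la\neq\mu$ and $(p_\la,p_\mu)\neq0$, then $\mu-\la=\theta_+-\theta_-$ with nonzero $\theta_+\in Q^+_{J(\mu)}$ and $\theta_-\in Q^+_{J(\la)}$, and $\|\mu-\la\|$ is bounded.
\end{theorem}

For sufficiently deep $\la$ we have $S=\{\la\}$ and $p_\la=N^{-1}\Ind_\emptyset e^\la$, where $N$ is the Poincar\'e series of the stabilizer of $\tl$. In this case the above statements reduce to \cite[Theorems 2.1--2.3]{dmr}.

In the last theorem $M$ denotes the degree if $R$ is simply laced. For $B_n$ and $C_n$, it denotes the degree attached to the roots $\pm\ep_i\pm\ep_j$, and $L$ denotes the other degree.

\begin{theorem}[Classification]\label{class:thm}
The polynomials $p_\la$, $\la\in P_+$, are pairwise orthogonal for all $c_s,c_l$ of the given degrees in exactly the following cases:
\[
\begin{array}{l|l}
A_1&\text{all }M\\
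A_2&M\leq2\\
A_n\ (n\geq3),\ D_n,\ E_n&M\leq1\\
B_2&ML=0,\ \text{or}\ M+L\leq6,\ \text{or}\ 2M+L\leq9\\
B_3&M=0,\ \text{or}\ (M=1,\,L\leq5),\ \text{or}\ (M=2,\,L\leq1)\\
C_3&M=0,\ \text{or}\ (M=1,\,L\leq4),\ \text{or}\ (M=2,\,L\leq2)\\
B_n\ (n\geq4)&M=0,\ \text{or}\ (M=1,\,L\leq5)\\
C_n\ (n\geq4)&M=0,\ \text{or}\ (M=1,\,L\leq3)\\
F_4&(M_s\leq2,\,M_l\leq1),\ \text{or}\ (M_s=0,\,M_l=2)\\
G_2&M_s+2M_l\leq9,\ \text{or}\ (M_s=0,\,M_l\leq6).
\end{array}
\]
In all other cases orthogonality fails outside a proper algebraic subset of the coefficient space. If $R$ is simply laced, it then fails for every choice of coefficients.
\end{theorem}

\begin{remark}{\em i.}
When all $M_\al\geq1$, the formula of \cite{dmr} itself holds for no further weight. Indeed, by \eqref{lead} below, the coefficient of $e^{\la^+}$ in $\Ind_\emptyset e^\la$ is $t_v$ times the constant $N$ of $\la^+$, where $v$ is the shortest element with $v\tl$ dominant. This coefficient is nonzero, and $\la^+\succ\la$ unless $\la$ is sufficiently deep.
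\end{remark}

\begin{remark}{\em ii.}
For $M=1$, the Koornwinder polynomials at $q=0$ account for $L\leq3$ in type $B_n$ and for $L\leq2$ in type $C_n$. Theorem \ref{class:thm} gives larger orthogonal families in every rank. In the unlisted cases with two root lengths, we do not determine whether special coefficients can restore orthogonality.
\end{remark}

\section{Biorthogonality and Triangularity}\label{sec3}
As in \cite[\S10]{mac} and \cite{dmr}, we check that the proposed expression has the two properties that characterize $p_\la$. With $\delta=e^\rho\prod_{\al>0}(1-e^{-\al})$, Weyl's formula gives
\begin{equation}\label{indchi}
\Ind_J\chi^J_\mu=\delta^{-1}\sum_{w\in W}(-1)^ww\Bigl(e^{\mu+\rho}\prod_{\al\in R_+\setminus R_J}c_\al(e^{-\al})\Bigr).
\end{equation}
Hence $\Ind_J$ takes $W_J$-invariant polynomials to $W$-invariant polynomials.

\begin{proposition}[Biorthogonality]\label{bi:prp}
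Let $f$ be a $W_J$-invariant polynomial with exponents in $\la+Q_J$, and let $\mu\in P_+$. Then
\[
(\chi_\mu,\Ind_Jf)=\begin{cases}0&\text{if $d_j(\mu)<d_j(\la)$ for some $j\notin J$},\\ (\chi^J_\mu,f)_J&\text{if }\mu-\la\in Q_J.\end{cases}
\]
\end{proposition}
\begin{proof}
Since $|\Gamma|^{-2}$ is $W$-invariant, every $W$-invariant polynomial $g$ satisfies
\begin{equation}\label{adj}
(g,\Ind_Jf)=\frac1{|W_J|}\int g\,\overline{f\Gamma_J}\,|\Gamma|^{-2}=(g/\Gamma_J,f)_J .
\end{equation}
Only the exponents of $g/\Gamma_J$ in $\la+Q_J$ contribute. Now $1/\Gamma_J$ is an absolutely convergent power series in the $e^{-\al}$, $\al\in R_+\setminus R_J$, with constant term $1$. So all exponents of $\chi_\mu/\Gamma_J$ are $\preceq\mu$, and the terms with exponents in $\mu+Q_J$ add up to $\chi^J_\mu$.
\end{proof}

For $\xi\in E$, the \emph{$\xi$-degree} of a polynomial is the maximum of $\langle\nu,\xi\rangle$ over its exponents $\nu$. Degrees and leading parts extend to quotients of polynomials, and the degree of a sum is at most the largest degree of a summand. Call $\xi$ \emph{generic} if it is strictly dominant and $\langle\cdot,\xi\rangle$ is injective on $P$. Such vectors are dense in the dominant chamber.

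\begin{proposition}[Triangularity]\label{tri:prp}
If $J$ is admissible for $\la$, then all exponents of $\Ind_Jp_\la^J$ are $\preceq\la$, and the coefficient of $e^\la$ is $N$.
\end{proposition}
\begin{proof}
Let $\xi$ be generic and $w\in W^J$. The leading term of $wp^J_\la$ is $e^{w\la}$, because $wQ_J^+\subset Q^+$. The leading term of $\gamma_\al(e^{-w\al})$ is $1$ if $w\al>0$, and $t_\al e^{(1-M_\al)w\al}$ if $w\al<0$. Multiplying these, we find that
\begin{equation}\label{lead}
w(p^J_\la\Gamma_J)\quad\text{has leading term}\quad t_w\,e^{\la+w\tl-\tl}.
\end{equation}
This holds for any $J$-dominant $\la\in P$. If $J$ is admissible, it follows that each exponent $\nu$ of $\Ind_Jp^J_\la$ satisfies $\langle\nu,\xi\rangle\leq\langle\la,\xi\rangle$ for all generic $\xi$. As $\nu\in\la+Q$, this means that $\nu\preceq\la$. The coefficient of $e^\la$ can be read off from \eqref{lead}.
\end{proof}

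If $\mu\prec\la$, then either $d_j(\mu)<d_j(\la)$ for some $j\notin J$, or $\la-\mu\in Q_J^+$. In both cases $(\chi_\mu,\Ind_Jp^J_\la)=0$. Therefore $\Ind_Jp_\la^J=Np_\la$ for admissible $J$. Pairing with $\chi_\la$ gives $N(p_\la,p_\la)=(p^J_\la,p^J_\la)_J>0$. Together with Lemma \ref{J:lem} (below), this proves Theorem \ref{red:thm}.

We introduce some terminology. The subsystem $R_J$ is \emph{orthogonal} if the $p^J_\la$ are pairwise orthogonal. Equivalently, $(\chi^J_\mu,p^J_\la)_J=0$ for all $J$-dominant $\la,\mu$ with $\mu-\la\notin Q_J^+$. A \emph{bad pair} consists of distinct $\la,\mu\in P_+$ with $(p_\la,p_\mu)\neq0$; such weights are incomparable and congruent modulo $Q$. An index $j$ is \emph{free} for $\la$ if $I\setminus\{j\}$ is admissible. Supersets of admissible sets are admissible, so every $j\notin J(\la)$ is free.

\begin{proposition}[Subsystems]\label{sub:prp}
{\rm(a)} If $\la,\mu$ is a bad pair and $j$ is free for $\la$, then $d_j(\mu)\geq d_j(\la)$. The inequality is strict if $R_{I\setminus\{j\}}$ is orthogonal.

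{\rm(b)} If $R$ is orthogonal, then so is every $R_J$.
\end{proposition}
\begin{proof}
For (a), expand $p_\mu$ in the $\chi_\kappa$ with $\kappa\preceq\mu$. None of these $\kappa$ dominates $\la$, so the claim follows from Theorem \ref{red:thm} and Proposition \ref{bi:prp}. For (b), let $\la,\mu$ be $J$-dominant with $\mu-\la\in Q_J\setminus Q_J^+$. Adding a large multiple of $\sum_{j\notin J}\omega_j$ to both does not change $(\chi^J_\mu,p^J_\la)_J$, and makes them dominant with $J(\la)\subset J$. Then $(\chi^J_\mu,p^J_\la)_J=N(\chi_\mu,p_\la)=0$.
\end{proof}

For a bad pair write $\mu-\la=\theta_+-\theta_-$, where $\theta_\pm\in Q^+$ are nonzero and have disjoint supports. By (a), $\theta_+\in Q^+_{J(\mu)}$ and $\theta_-\in Q^+_{J(\la)}$. Since $\la$ and $\mu$ are dominant,
\begin{equation}\label{band}
\|\mu-\la\|^2\leq\langle\mu,\theta_+\rangle+\langle\la,\theta_-\rangle .
\end{equation}
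By Theorem \ref{red:thm} the right side is at most a bounded multiple of $\|\mu-\la\|$. This proves Theorem \ref{orth:thm}.

\section{The reproducing kernel}\label{sec4}
Put $C=\prod_{\al>0}c_\al(e^{-\al})$, so that $\Gamma=e^\rho C/\delta$. With $\nu=\Lambda+\rho$ and $z=x-y$, let
\[
B(x,y)=\sum_{w\in W}\frac{(wC)(x)\,(wC)(-y)\,e^{w\nu}(z)}{\prod_{j\in I}(1-e^{-w\al_j}(z))}.
\]
The right side $K$ of \eqref{cd} satisfies
\begin{equation}\label{KB}
\delta(x)\delta(-y)K(x,y)=\sum_{u\in W}(-1)^uB(x,uy).
\end{equation}

\begin{proposition}[Polynomiality]\label{pol:prp}
If $\tilde\Lambda$ is dominant, then $K\in V_\Lambda\otimes\overline{V_\Lambda}$.
\end{proposition}
\begin{proof}
The product $\delta(z)B(x,y)$ is the sum over $w$ of the polynomials
\[
(-1)^w(wC)(x)\,(wC)(-y)\cdot w\Bigl(e^{\nu+\rho}\prod_{\beta>0\text{ not simple}}(1-e^{-\beta})\Bigr)(z).
\]
Consider a complex point at which $e^\al(z)=1$ for a root $\al$. The term $w$ vanishes there unless $\al=\pm w\al_j$ for some $j$. In that case compare it with the term $s_\al w=ws_{\al_j}$. The factors depending on $z$ agree, since $e^{s_\al\kappa}(z)=e^\kappa(z)$ for $\kappa\in P$. The factor $c_\al(e^{-w\al_j}(x))\,c_\al(e^{w\al_j}(y))$ is replaced by $c_\al(e^{w\al_j}(x))\,c_\al(e^{-w\al_j}(y))$, which has the same value because $e^\al(x)=e^\al(y)$. The signs are opposite, so the two terms cancel. Since $\delta$ is squarefree, $B$ is a polynomial.

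Let $\xi$ be generic. In the variable $x$, the denominators in $B$ have $\xi$-degree $\geq0$, and the numerator of the term $w$ has $\xi$-degree
\[
\langle\rho_M-w\rho_M+w\nu,\xi\rangle=\langle\rho_M+w\tilde\Lambda,\xi\rangle\leq\langle\nu,\xi\rangle .
\]
So all exponents of $B$ in $x$ are $\preceq\nu$. The same holds for \eqref{KB}, which is antisymmetric in each variable. Thus $K$ is a polynomial and $K(\cdot,y)\in V_\Lambda$. Finally, $K(x,y)=\overline{K(y,x)}$.
\end{proof}

\begin{proposition}[Reproducing Property]\label{rep:prp}
For $g\in V_\Lambda$,
\[
|W|^{-1}\int K(x,y)g(y)|\Gamma(y)|^{-2}dy=g(x).
\]
\end{proposition}
\begin{proof}
Put $G=\delta g$. By \eqref{KB} we must show that $\int B(x,y)G(y)|C(y)|^{-2}dy=G(x)$. Both sides are polynomials, so we may take $x$ complex with $|e^{-\al}(x)|<1$ for all $\al>0$. We expand the denominators in convergent geometric series, as in the Lawrence-Varchenko decomposition of a polytope. The term $w$ of $B$ becomes
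\[
\pm(wC)(x)\,(wC)(-y)\sum_\kappa e^\kappa(x-y),\qquad \kappa=w\Bigl(\nu-\sum_jn_j\al_j\Bigr),
\]
summed over integers with $n_j\geq0$ if $w\al_j>0$ and $n_j<0$ if $w\al_j<0$. Its contribution to the integral is
\[
\pm(wC)(x)\sum_\kappa e^\kappa(x)\int e^{-\kappa}\,\frac{G}{wC}.
\]
The exponents of $G$ form a $W$-stable subset of $\nu-Q^+$, so those of $G/wC$ lie in $w(\nu-Q^+)$. If $w\neq1$, then some $n_j$ is negative and all the integrals vanish. For $w=1$ the sum is the full expansion of $G/C$, and the contribution is $G(x)$.
\end{proof}

These two propositions prove Theorem \ref{cd:thm}. In particular $(k_{\kappa\mu})$ is the inverse of the real Gram matrix of the characters in $V_\Lambda$, so its principal minors are positive.

Now let $\Lambda=\la^+$. By Lemma \ref{J:lem} (below), $\Lambda-\la\in Q^+_{J(\la)}$ and $S$ has bounded size. The reproducing property gives $p_\la=\sum_{\mu\preceq\Lambda}(p_\la,\chi_\mu)K_\mu$. If $\mu\notin S$, then either $\mu\prec\la$, or $d_j(\mu)<d_j(\la)$ for some $j\notin J(\la)$. In both cases $(p_\la,\chi_\mu)=0$, so the sum runs over $S$ only. Comparing the coefficients of $\chi_\kappa$ yields
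\[
\sum_{\mu\in S}k_{\kappa\mu}\,(p_\la,\chi_\mu)=\begin{cases}1&\text{if }\kappa=\la,\\0&\text{if }\kappa\in S'.\end{cases}
\]
Theorem \ref{form:thm} follows by Cramer's rule, since $(p_\la,p_\la)=(p_\la,\chi_\la)$.

\section{Orthogonal families}\label{sec5}
The allowed pairs $(c_s,c_l)$ of degrees at most $(M_s,M_l)$ form an open set in the coefficient space, on which $p_\la$ and $(p_\la,p_\mu)$ are analytic. By Theorem \ref{cd:thm} they are rational. So orthogonality either holds identically, and then also for all smaller degrees, or it fails outside a proper algebraic subset. To prove Theorem \ref{class:thm} it therefore suffices to treat the largest listed degrees and the smallest unlisted ones. In this section we show that the listed cases have no bad pair $\la,\mu$.

\subsection{Simply laced systems}
For $A_1$, congruent weights are comparable. For $M\leq1$, all sets $J(\la)$ are empty. Consider $A_2$ with $M=2$. The weights $0,\omega_1,\omega_2$ are the least in their classes, so they lie in no bad pair. For all other weights $J(\la)=\{j\mid\langle\la,\al_j^\vee\rangle=0\}$. The right side of \eqref{band} then vanishes, which is impossible.

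\subsection{The systems $B_2$ and $G_2$}\label{rank2}
Write $I=\{i,j\}$ and $\Lambda=\la+a\al_i=\mu+b\al_j$ with $a,b\geq1$. Then $\Lambda-2\rho$ is dominant. By Proposition \ref{sub:prp}, $j$ is not free for $\la$ and $i$ is not free for $\mu$. We claim that
\begin{equation}\label{inside}
d_i(\tilde\Lambda)<0,\qquad d_j(\tilde\Lambda)<0 .
\end{equation}
Suppose, say, that $d_j(\tilde\Lambda)=d_j(\tl)\geq0$. Then $\langle\tl,\al_j^\vee\rangle<0$ by Lemma \ref{two:lem} (below). These two inequalities force $d_i(\tl)>0$ and $\langle\tl,\al_i^\vee\rangle>0$. The latter two persist for $\tilde\mu=\tl+a\al_i-b\al_j$, so $i$ is free for $\mu$, a contradiction.

Hence $R$ is orthogonal if $d_j(3\rho-\rho_M)\geq0$ for some $j$. This covers $M+L\leq6$ and $2M+L\leq9$ for $B_2$, and $M_s+2M_l\leq9$ for $G_2$. The case $ML=0$ is treated in \S\ref{BC}.

For $G_2$ we use integer triples with sum zero. The simple roots are $\al_s=(1,-1,0)$ and $\al_l=(-1,2,-1)$, and $W=\pm S_3$. On $(a,b,-a-b)$ we have $d_s=2a+b$ and $d_l=a+b$. The maximum of $d_l$ on an orbit is the largest absolute value of an entry. The maximum of $d_s$ is the \emph{spread}, the largest entry minus the smallest. Write $[a,b]=(a,b,-a-b)-\rho$; this weight is dominant if $a>b>0$.

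It remains to treat $(M_s,M_l)=(0,6)$. Here \eqref{inside} leaves $\Lambda=[6,3]$ and $\Lambda=[7,3]$, that is, the pairs $[5,4],[7,1]$ and $[6,4],[8,1]$. The exponents of $|C|^{-2}$ lie in the $W$-stable lattice $a\equiv b\pmod3$. So the characters $\chi_{[a,b]}$ with $a\equiv b$ are orthogonal to all the others, and the first pair is not bad. For the second pair write $c_l=\sum e_iu^i$. As $c_s=1$, \eqref{indchi} reads
\begin{equation}\label{Y}
Y_{a,b}:=\Ind_{\{l\}}\chi^{\{l\}}_{[a,b]}=\sum_{i,j}e_ie_j\,\chi_{[a-2i-j,\,b+i-j]}.
\end{equation}
The only term of $Y_{8,1}$ whose triple has an entry of absolute value $\geq10$ is $\pm e_6^2\chi_{[9,1]}$. The only such term of $Y_{9,1}$ is $\chi_{[9,1]}$. So $Y_{8,1}\mp e_6^2Y_{9,1}$ involves only weights $\preceq[8,1]$. By Proposition \ref{bi:prp} it is not orthogonal to $\chi_{[8,1]}$, and it is orthogonal to $\chi_{[a,b]}$ for all dominant $[a,b]$ with $2a+b\leq16$. It is therefore a nonzero multiple of $p_{[8,1]}$, and orthogonal to $p_{[6,4]}$.

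\subsection{The systems $B_n$ and $C_n$}\label{BC}
Put $\sigma=\frac12$ for $B_n$ and $\sigma=1$ for $C_n$. Then $d_j(\la)$ is a positive multiple of $\la_1+\dots+\la_j$, and
\[
\tl_i=\la_i-(M-1)(n-i)-\sigma(L-1).
\]
We write $|\la|=\sum_i\la_i$; in type $C_n$ the difference $|\la|-|\mu|$ is even. All assertions of freeness in this subsection come from Lemma \ref{BC:lem} (below).

\emph{The case $M=0$.} Here $\delta\chi_\la$ is proportional to $\det(\sin\nu_ix_j)$ with $\nu=\la+\rho$, and $|C|^{-2}$ is a product of one-variable weights. Orthogonalizing the sines in one variable gives determinants that are triangular and pairwise orthogonal. This also covers $B_2$ with $L=0$, which is $C_2$ with $M=0$.

\emph{The case $M=1$.} Let $j$ be the first index at which $\la$ and $\mu$ differ, say $\la_j>\mu_j$. Then $j$ is not free for $\la$, so $\la_j<\sigma(L-1)$. For $B_n$ with $L=5$ and $C_n$ with $L=3$ this gives $\mu_j<1$. Hence $\mu_i\leq\la_i$ for all $i$, a contradiction. For $C_3$ with $L=4$ it gives $\la_j\leq2$. The partial sums of $\la-\mu$ from position $j$ on are then at least $1,0,-1$, and the total is even. So again $\mu\preceq\la$.

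\emph{The case $M=2$, $n=3$.} The proper subsystems are orthogonal by the above. Hence $d_j(\mu)>d_j(\la)$ whenever $j$ is free for $\la$, and the same holds with $\la,\mu$ exchanged. We may thus assume that $3$ is not free for $\la$.

For $B_3$ with $L=1$ we have $\tl=\la-(2,1,0)$, so $\la_2<1$ or $\la=(1,1,0)$. If $\la_2<1$ and $\la_1\geq2$, then $1$ is free. So $\mu_1>\la_1$, and $\mu\succeq\la$. The remaining weights $0$, $(1,0,0)$, $(1,1,0)$, $(\frac12,\frac12,\frac12)$, $(\frac32,\frac12,\frac12)$ are comparable with all dominant weights in their classes.

For $C_3$ with $L=2$ we have $\tl=\la-(3,2,1)$, and there are three possibilities.
\begin{itemize}
\item $\la_1\geq3$ and $\la_2\leq1$. Then $1$ is free, so $\mu_1>\la_1$. By parity $\mu\succeq\la$.
\item $\la_1\geq3$, $\la_2\geq2$ and $\la_3=0$. Then $2$ is free, so $\mu_1+\mu_2>|\la|$. Also $\mu_1>\la_1$, because either $\la_1=\la_2$ or $1$ is free. So $\mu\succeq\la$.
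\item $\la_1\leq2$ and $|\la|\leq5$. If $\mu_1\leq2$, the weights are comparable as in the case $M=1$. If $\mu_1\geq3$ and $|\mu|\geq4$, then $\mu\succeq\la$. Finally, $1$ is free for $\mu=(3,0,0)$, which would require $\la_1>3$.
\end{itemize}

\subsection{The system $F_4$}
Here $d_1(\la)=\la_1+\la_2$ and $d_4(\la)=2\la_1$. The dominant weights with $d_1\leq3$ form the chain
\[
0\prec\omega_4\prec\omega_1\prec\omega_3\prec2\omega_4\prec\omega_1+\omega_4\prec\omega_2\prec\omega_3+\omega_4\prec3\omega_4 .
\]
A dominant $\mu$ with $d_j(\mu)\geq d_j(k\omega_j)$ dominates $k\omega_j$, because $\mu-k\omega_j$ is $(I\setminus\{j\})$-dominant. With $\eta=\tl$, the list of roots shows that
\begin{align}
\min(\eta_1,\eta_2)\geq\max(|\eta_3|,|\eta_4|)&\ \Longrightarrow\ 1\notin J(\la),\label{f1}\\
\eta_1\geq|\eta_2|+|\eta_3|+|\eta_4|&\ \Longrightarrow\ 4\notin J(\la).\label{f4}
\end{align}
In both cases below, the proper subsystems are orthogonal.

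Let $(M_s,M_l)=(0,2)$, so that $\eta=\la-\frac12(1,3,1,-1)$. The inequality in \eqref{f4} amounts to $\langle\la,\al_4^\vee\rangle+\min(3,2\la_2)+\min(1,2\la_3)\geq3$. It fails only for the first five weights of the chain, and these are comparable with all dominant weights. So $4$ is free for both members of a bad pair, which is impossible.

Let $(M_s,M_l)=(2,1)$, so that $\eta=\la-\frac12(5,1,1,1)$. The index $4$ is free for $k\omega_4$ when $k\geq3$. For $k\geq4$ this follows from \eqref{f4}. For $k=3$ we have $\eta=\al_4$, and $w\al_4<0$ for $1\neq w\in W^{\{1,2,3\}}$. These weights therefore lie in no bad pair. Now take a bad pair with $d_1(\la)\geq d_1(\mu)$. Then $d_1(\la)\geq4$, and $1$ is not free for $\la$. The inequality in \eqref{f1} holds for all dominant weights with $d_1\geq4$ except $2\omega_1$ and the $k\omega_4$. Hence $\la=2\omega_1\succ\omega_2$, which forces $\mu=\omega_3+\omega_4$. But then $\tilde\mu=0$, contrary to Theorem \ref{orth:thm}.

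\section{Obstructions to orthogonality}\label{sec6}
Suppose that $R$ is orthogonal. Fix $\la\in P_+$ and put $\ell(f)=(f,p_\la)/(p_\la,p_\la)$. By orthogonality and Proposition \ref{bi:prp}, we have for dominant $\kappa,\mu$
\begin{gather}
\ell(\chi_\la)=1,\qquad \ell(\chi_\kappa)=0\quad\text{unless }\kappa\succeq\la,\label{O1}\\
\ell\bigl(\Ind_{I\setminus\{j\}}\chi_\mu^{I\setminus\{j\}}\bigr)=0\quad\text{if }d_j(\mu)>d_j(\la).\label{O2}
\end{gather}
We show that these equations are inconsistent in the unlisted cases.

\subsection{Type $A$}
Let $R=A_{n-1}$ with $(n-2)(M-1)>1$, and let $c=\sum e_ku^k$. Put $m=(n-1)M-n$. By \eqref{indchi},
\[
F=\Ind_{I\setminus\{1\}}e^{m\omega_1}=\sum_{0\leq k_i\leq M}e_{k_2}\cdots e_{k_n}\,\chi_{(m-\sum k_i,\,k_2,\dots,k_n)}.
\]
Add $(n-1,\dots,1,0)$ to each index. Unless all $k_i=0$, all entries are then less than $m+n-1$. A negative entry occurs only when all $k_i=M$. So every dominant weight $\kappa\neq m\omega_1$ in the character expansion of $F$ has $\kappa_1<m$, and $(M-1,\dots,M-1,-1)$ occurs with coefficient $\pm e_M^{n-1}\neq0$. The latter weight is not below $m\omega_1$. Hence the expansion has a maximal weight $\la$ with $\la_1<m$. Then $\ell(F)\neq0$ by \eqref{O1}, contrary to \eqref{O2}.

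Thus $A_2$ with $M\geq3$ and $A_3$ with $M\geq2$ are never orthogonal. By Proposition \ref{sub:prp}(b), this settles every case containing one of them, including all the simply laced ones. From now on we assume orthogonality for all $c_s,c_l$ of the given degrees.

\subsection{Types $B$, $C$ and $F_4$}
We use the following observation. Let $J=I\setminus\{i\}$, and let $F$ be a polynomial as in \eqref{O2} whose exponents satisfy $d_i\leq d_i(\la)$. Suppose that its part with $d_i=d_i(\la)$ is a monomial in $t_s,t_l$ times $\Phi=\sum\Phi_\kappa\chi^J_\kappa$, where the $\Phi_\kappa$ are polynomials in the coefficients of $c_s,c_l$. Then $\sum\Phi_\kappa\ell(\chi_\kappa)=0$ by \eqref{O1} and \eqref{O2}. By continuity this persists when $c_s,c_l$ are specialized to degree at most one. There $i$ is free for $\la$, so Proposition \ref{bi:prp} gives
\begin{equation}\label{O3}
(p^J_\la,\Phi)_J=0\quad\text{after any specialization with }\deg c_s,\deg c_l\leq1 .
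\end{equation}

For types $B$ and $C$, Proposition \ref{sub:prp}(b) leaves the following cases. (The system $C_2$ is $B_2$ with $M$ and $L$ exchanged.)
\[
\begin{array}{c|l|c|l}
R&(M,L)&m&\la\\\hline
B_2&(1,8),\ (2,6),\ (3,4)&3&(2,2)\\
C_2&(1,6),\ (2,5),\ (3,4)&4&(3,3)\\
B_3&(1,6),\ (2,2)&2&(1,1,1)\\
C_3&(1,5),\ (2,3)&3&(2,2,1)\\
C_4&(1,4)&2&(1,1,1,1)
\end{array}
\]
Put $D=(M-1)(n-1)$. In each case $\la_1<m<|\la|=2D+2\sigma(L-1)-m$. Let $z_i=e^{\ep_i}$, and let $\gamma,\gamma'$ be the functions $\gamma_\al$ belonging to the degrees $M,L$. The polynomial $F=\Ind_{I\setminus\{1\}}e^{m\ep_1}$ is the sum of the $2n$ terms
\[
z_i^{\pm m}\,\gamma'(z_i^{\mp2\sigma})\prod_{j\neq i}\gamma(z_i^{\mp1}z_j)\,\gamma(z_i^{\mp1}/z_j).
\]
These have total degree $m$ for the upper signs and $|\la|$ for the lower signs. So \eqref{O3} applies with $J=I\setminus\{n\}$ and
\[
\Phi=\sum_iz_i^{|\la|-D}\prod_{j\neq i}z_j^{M-1}\gamma(z_i/z_j).
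\]
Specialize to $\gamma(u)=(1-tu)/(1-u)$. Then $h=1/\gamma=\sum h_ku^k$ has $h_0=1$ and $h_k=(t-1)t^{k-1}$ for $k\geq1$. Since $\la$ is minimal for $R_J=A_{n-1}$, the polynomial $p^J_\la$ is the monomial symmetric polynomial $m_\la(z)$. Applying \eqref{adj} inside $R_J$ turns the left side of \eqref{O3} into
\[
\Omega=\Bigl(m_\la\prod_{j<n}h(z_n/z_j),\ (z_1\cdots z_{n-1})^{M-1}z_n^{|\la|-D}\Bigr)_{J'},\qquad J'=J\setminus\{n-1\}.
\]
In no case does $\Omega$ vanish identically in $t$:
\begin{itemize}
\item For $\la=(a,a)$ we get $\Omega=h_{a+1-M}$.
\item For $\la=(1,\dots,1)$ and $M=1$ we get $\Omega=(-1)^{n-1}$ at $t=0$.
\item For $\la=(1,1,1)$ and $M=2$ we get $\Omega=(1,1)_{J'}$.
\item For $\la=(2,2,1)$ put $U=z_1/z_2+z_2/z_1$, so that $(U,1)_{J'}=(t-1)(1,1)_{J'}$. If $M=1$, then $\Omega=h_1h_2(U+2,1)_{J'}+O(t^2)=t+O(t^2)$. If $M=2$, then $\Omega=((h_1+h_2)U+h_1^2+2h_1,1)_{J'}=t(t^2-1)(1,1)_{J'}$.
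\end{itemize}

For $F_4$ only $(M_s,M_l)=(1,2)$ remains. Take $\la=2\omega_1=(2,2,0,0)$, $\mu=\frac12(5,1,1,1)$, $H=\{1,2,3\}$ and $F=\Ind_H\chi^H_\mu$. Note that $d_4(\mu)>d_4(\la)$, and that $\chi^H_\mu$ is the sum of the exponentials of $\frac12(5,\pm1,\pm1,\pm1)$. The $d_1$-degree of $w(\chi^H_\mu\Gamma_H)$ is the $\xi$-degree of $\chi^H_\mu\Gamma_H$ for $\xi=w^{-1}(\ep_1+\ep_2)$. Up to $W_H$, this $\xi$ is $\ep_1+\ep_2$, $\ep_2+\ep_3$ or $\ep_2-\ep_1$. The corresponding degrees are $3$, $3$ and $4=d_1(\la)$. There are six terms of degree $4$, and $W_J$ permutes them transitively for $J=\{2,3,4\}$. The one with $w\ep_1=-\ep_2$ has leading part
\[
(t_st_l)^5\,\chi^{\{2,3\}}_{\la-\al_4}\prod_{\al\in(R_J\cap R_+)\setminus R_{\{2,3\}}}\gamma_\al(e^{-\al}).
\]
So $\Phi$ is induced from $\chi^{\{2,3\}}_{\la-\al_4}$ inside $R_J$. At $c_s=c_l=1$ it equals $\chi^J_{\la-\al_4}=-\chi^J_\la$, which contradicts \eqref{O3}.

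\subsection{Type $G_2$}
The smallest unlisted degrees $(M_s,M_l)$ are $(0,7)$, $(10,0)$ and the five pairs in the table below. We use the notation of \S\ref{rank2} and abbreviate $\ell[a,b]=\ell(\chi_{[a,b]})$. From here on $x,y,z$ denote small real parameters.

For $(0,7)$ take $\la=[6,4]$ and $c_l=1+xu^4+yu^7$. By \eqref{Y} and \eqref{O1}, the equation $\ell(Y_{8,1})=0$ reads $\pm xy\pm y^2\ell[12,1]=0$. This is false for fixed $x\neq0$ and small $y\neq0$.

For $(10,0)$ take $\la=[7,1]$ and $c_s=\sum e_iu^i=1+xu^7+yu^8+zu^{10}$. By \eqref{indchi} and \eqref{O2},
\[
\sum_{i,j}e_ie_j\,\ell[a-i,b-j]=0\qquad\text{for }(a,b)=(6,3),\ (6,5),\ (5,4).
\]
Terms of spread less than $15$ vanish, and these include all terms in which exactly one of $i,j$ is zero. At $x=y=z=0$, the functional $\ell$ takes the coefficient of $\chi_\la$. Writing $O(3)$ for terms of order at least three in $x,y,z$, the three equations become
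\[
\ell[6,3]=xz+O(3),\qquad \ell[6,5]=O(3),\qquad yz\,\ell[6,3]+z^2\ell[6,5]=0 .
\]
The monomial $xyz^2$ shows that they are inconsistent.

In the remaining cases let $\beta$ be the simple root given in the table, and $\al$ the other one. Put $\la=[6,3]-\al$ and $\mu=[6,3]-\beta$. Let $\beta_1,\beta_2$ be the other two positive roots of the length of $\beta$, and write $c_\beta=\sum e_iu^i$. By \eqref{indchi} and \eqref{O2},
\begin{equation}\label{mixed}
\sum_{i,j}e_ie_j\,\ell(P_{\mu-i\beta_1-j\beta_2})=0,\qquad P_\kappa=\Ind_\emptyset e^\kappa .
\end{equation}
Here $P_\kappa$, and all tildes below, are formed with $c_\beta$ replaced by $1$. For $\kappa=\mu-i\beta_1-j\beta_2$, the vector $\eta=\tilde\kappa$ equals
\[
\begin{array}{ll}
(5-M_l-i,\ 4-M_l-j,\ 2M_l-9+i+j)&\text{if }\beta=\al_s,\\
(7-M_s-2i-j,\ 1+i-j,\ M_s-8+i+2j)&\text{if }\beta=\al_l.
\end{array}
\]
By \eqref{lead} and \eqref{O1}, $\ell(P_\kappa)=0$ unless $d_\beta(w\eta)\geq d_\beta(\tl)$ for some $w\in W$. We choose $c_\beta$ as follows.
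\[
\begin{array}{c|c|l|c|c|c|c}
(M_s,M_l)&\beta&c_\beta&\tl&e_ie_j&\eta&r\\\hline
(8,1)&\al_s&1+xu^6+yu^8&(6,0,-6)&xy&(-2,-5,7)&1\\
(6,2)&\al_s&1+xu^4+yu^6&(5,-1,-4)&xy&(-1,-4,5)&0\\
(4,3)&\al_l&1+yu^3&(1,4,-5)&y^2&(-6,1,5)&2\\
(2,4)&\al_l&1+yu^4&(3,4,-7)&y^2&(-7,1,6)&2\\
(1,5)&\al_l&1+xu^4+yu^5&(4,4,-8)&xy&(-8,2,6)&2
\end{array}
\]
In each row all terms of \eqref{mixed} with $ij=0$ vanish. Among the terms carrying the indicated monomial, only the one with the indicated $\eta$ can survive. The quadratic part of \eqref{mixed} in $x,y$ therefore gives $\ell(P_\kappa)=0$ at $c_\beta=1$, for this $\eta$.

We now compute this value directly. At $c_\beta=1$, Lemma \ref{two:lem} and $\langle\la,\al^\vee\rangle=0$ show that $p_\la$ is proportional to $\Ind_{\{\al\}}e^\la$. Moreover,
\[
w(e^\kappa\Gamma)=\Gamma\,e^{w\eta+\rho_M-\rho}\,T_w,\qquad
T_w=\prod_{\theta>0,\ w^{-1}\theta<0}\frac{-e^{-M_\theta\theta}c_\theta(e^{\theta})}{c_\theta(e^{-\theta})}.
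\]
With $h=1/\gamma_\al=\sum h_ku^k$, formula \eqref{adj} gives
\[
(P_\kappa,\Ind_{\{\al\}}e^\la)=\sum_{w:\ w^{-1}\al>0}\int T_w\,e^{w\eta-\tl}\,h(e^\al).
\]
Each $T_w$ in this sum has a nonzero constant term, and its other exponents have $d_\beta<0$. In each row exactly one $w$ in the sum has $d_\beta(w\eta)=d_\beta(\tl)$, and it satisfies $w\eta=\tl-r\al$. Explicitly, $w\eta$ is $(\eta_3,\eta_1,\eta_2)$ in the first two rows, $-(\eta_2,\eta_1,\eta_3)$ in the third, and $(\eta_2,\eta_3,\eta_1)$ in the last two. This $w$ contributes a nonzero multiple of $h_r$.

A larger value of $d_\beta$ occurs only in the third row, for $w\eta=(1,5,-6)$. In that row we take $c_s$ even. The exponents of $T_w$ then lie in $2Q$, so this term contributes nothing. In every row $c_\al$ can be chosen with $h_r\neq0$; for even $c_s$, the number $-h_2$ is its coefficient of $u^2$. This contradiction completes the proof of Theorem \ref{class:thm}.

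\section{Admissible sets of simple roots}\label{sec7}
It remains to prove the three lemmas used above. Throughout, $\la\in P_+$ and $\eta=\tl$. Since $\eta\in P$, we always have $\eta-w\eta\in Q$.

\begin{lemma}\label{J:lem}
The set $J=J(\la)$ is admissible, and $\la^+-\la\in Q_J^+$. The numbers $\langle\la,\al_j^\vee\rangle$, $j\in J$, and the size of $S$ are bounded.
\end{lemma}
\begin{proof}
Let $w=s_{i_k}\cdots s_{i_1}\in W^J$ be a reduced word. The roots $\beta_m=s_{i_1}\cdots s_{i_{m-1}}\al_{i_m}$ are the positive roots that $w$ makes negative, so they lie outside $R_J$. Hence
\[
\eta-w\eta=\sum_m\langle\eta,\beta_m^\vee\rangle\,\al_{i_m}\in Q^+ .
\]
Since $W_J$ permutes $R_+\setminus R_J$, the $J$-dominant element of $W_J\eta$ is dominant. This gives $\la^+-\la\in Q_J^+$.

Each $j\in J$ lies in the support of a positive root $\al$ with $\langle\eta,\al^\vee\rangle<0$. Therefore
\[
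\langle\la,\al_j^\vee\rangle\leq\langle\la,\al^\vee\rangle<\langle\rho_M-\rho,\al^\vee\rangle .
\]
So the projections of $\la$ and $\la^+$ onto the span of $R_J$ are bounded. Finally, $S$ projects injectively into the set of dominant weights of $R_J$ below the projection of $\la^+$.
\end{proof}

\begin{lemma}\label{two:lem}
Let $R$ be $B_2$ or $G_2$. If $d_j(\eta)\geq0$ and $\langle\eta,\al_j^\vee\rangle\geq0$, then $j$ is free for $\la$.
\end{lemma}
\begin{proof}
Let $i$ be the other index, and write $\eta=a\omega_j-b\al_i$, so that $a\geq0$. If $b\leq0$, then $\eta$ is dominant. Let $b>0$ and $w\al_i>0$. The root $w\al_i$ differs in length from $\al_j$, so $w\al_i\succeq\al_i$. Hence $\eta-w\eta=a(\omega_j-w\omega_j)+b(w\al_i-\al_i)$ lies in $Q^+$.
\end{proof}

\begin{lemma}\label{BC:lem}
Let $R$ be $B_n$ or $C_n$. Then $j$ is free for $\la$ provided that
\begin{itemize}
\item[(i)] $\eta_a\geq\eta_b$ whenever $a\leq j<b$, and
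\item[(ii)] $\eta_a+\eta_b\geq0$ whenever $a,b\leq j<a+b$.
\end{itemize}
\end{lemma}
\begin{proof}
For $w\in W^{I\setminus\{j\}}$ there is a $k\leq j$ such that $w\eta$ is a shuffle of the three sequences
\[
(\eta_1,\dots,\eta_k),\qquad(-\eta_j,\dots,-\eta_{k+1}),\qquad(\eta_{j+1},\dots,\eta_n).
\]
An initial segment of $w\eta$ consists of the first $p$, $q$ and $r$ terms of these, with $p+q\leq j$. By (ii), $-\eta_{j+1-m}\leq\eta_{p+m}$ for $1\leq m\leq q$. The sum of the segment is therefore at most
\[
(\eta_1+\dots+\eta_{p+q})+(\eta_{j+1}+\dots+\eta_{j+r}).
\]
By (i) this is at most $\eta_1+\dots+\eta_{p+q+r}$. Thus $w\eta\preceq\eta$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{art} J. Arthur, \emph{A trace formula for reductive groups II: applications of a truncation operator}, Compositio Math. \textbf{40} (1980), 87--121.
\bibitem{bou} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 4--6}, Hermann, Paris, 1968.
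\bibitem{bri} M. Brion, \emph{Points entiers dans les poly\`edres convexes}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{21} (1988), 653--663.
\bibitem{bpt} C. Bu, T. P\u{a}durariu, and Y. Toda, \emph{Semiorthogonal decompositions for stacks}, arXiv:2605.25976.
\bibitem{die} J.F. van Diejen, \emph{Asymptotic analysis of (partially) orthogonal polynomials associated with root systems}, Int. Math. Res. Not. (2003), 387--410.
\bibitem{de} J.F. van Diejen and E. Emsiz, \emph{Exact cubature rules for symmetric functions}, arXiv:1903.00868.
\bibitem{dmr} J.F. van Diejen, A.C. de la Maza, and S. Ryom-Hansen, \emph{Bernstein-Szeg\"o polynomials associated with root systems}, Bull. London Math. Soc. \textbf{39} (2007), arXiv:0704.3650.
\bibitem{gi} J.S. Geronimo and P. Iliev, \emph{Bernstein-Szeg\H{o} measures in the plane}, arXiv:2207.14383.
\bibitem{gik} J.S. Geronimo, P. Iliev, and G. Knese, \emph{Orthogonality relations for bivariate Bernstein-Szeg\H{o} measures}, arXiv:1111.5658.
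\bibitem{mac} I.G. Macdonald, \emph{Orthogonal polynomials associated with root systems}, S\'em. Lothar. Combin. \textbf{45} (2000), Art. B45a.
\bibitem{rui} S.N.M. Ruijsenaars, \emph{Factorized weight functions vs. factorized scattering}, Comm. Math. Phys. \textbf{228} (2002), 467--494.
\bibitem{sv} \v{S}. \v{S}penko and M. Van den Bergh, \emph{Semi-orthogonal decompositions of GIT quotient stacks}, arXiv:1603.02858.
\bibitem{sze} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., Providence, RI, 1975.
\bibitem{ven} V. Venkateswaran, \emph{Symmetric and nonsymmetric Hall-Littlewood polynomials of type BC}, arXiv:1209.2933.
\end{thebibliography}

\end{document}
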